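\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\tX}{\widetilde X}
\newcommand{\hY}{\widehat Y}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\begin{abstract}
We determine the integral domains over which virtual algebraic fibring is a measure equivalence invariant of virtually compact special groups. Precisely, for a domain $R$ and an integer $n\geq1$, the property of virtually mapping onto $\Z$ with kernel of type $\FP_n(R)$ is such an invariant if and only if $n=1$ or $R$ contains a field. Invariance over fields is a recent theorem of Chen, who left the case $R=\Z$ open.

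The proof rests on a construction of two virtually compact special groups which are both measure equivalent and bi-Lipschitz equivalent. One of them maps onto $\Z$ with a kernel that has a finite classifying space. No finite index subgroup of the other maps onto $\Z$ with kernel of type $\FP_2(R)$.
\end{abstract}

\title[Virtual fibring and measure equivalence]{On the invariance of virtual algebraic fibring under measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group, $R$ a commutative ring and $n\geq1$ an integer. We say that $G$ \emph{virtually $\FP_n(R)$-fibres} if some finite index subgroup of $G$ admits a surjection onto $\Z$ whose kernel is of type $\FP_n(R)$.\footnote{A group $N$ is of type $\FP_n(R)$ if the trivial $R[N]$-module $R$ has a free resolution which is finitely generated in degrees at most $n$. It is of type $\mathrm F$ if it has a finite classifying space. Groups of type $\mathrm F$ are of type $\FP_n(R)$ for all $n$ and $R$, and finitely presented groups are of type $\FP_2(R)$.} This is the algebraic counterpart of having a finite cover which fibres over the circle.

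Two countable groups are \emph{measure equivalent} if they have commuting measure-preserving actions on a standard measure space, each with a fundamental domain of finite positive measure. Two lattices in the same Lie group are the basic example. A group is \emph{compact special} if it is the fundamental group of a compact cube complex that admits a local isometry to the Salvetti complex of a right-angled Artin group \cite{HW}.

When $R$ is a field, Chen proved that virtual $\FP_n(R)$-fibring is a measure equivalence invariant in a class of groups that includes the compact special ones. The analogue over $\Z$ was left open \cite[Remark 1.4]{Chen}. We show that it is false, and we answer the same question for every integral domain.

\begin{theorem}[Corollary~\ref{cor:dichotomy}]\label{thm:main}
Let $R$ be an integral domain and let $n\geq 1$. Virtual $\FP_n(R)$-fibring is a measure equivalence invariant of virtually compact special groups if and only if $n=1$ or $R$ contains a field.
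\end{theorem}

\noindent The new assertion is the ``only if''. It comes from the following family of examples, which is also contained in a single quasi-isometry class.

\begin{theorem}\label{thm:examples}
Let $p$ be a prime. There are virtually compact special groups $G_k$ of type $\mathrm F$, indexed by $k\in\Z$, with the following properties.
\begin{enumerate}
\item Any two of the $G_k$ are measure equivalent, and any two are bi-Lipschitz equivalent for their word metrics.
\item If $k>0$, then $G_k$ maps onto $\Z$ with kernel of type $\mathrm F$.
\item If $k<0$, and $R$ is a domain of characteristic $0$ in which $p$ is not a unit, then $G_k$ does not virtually $\FP_2(R)$-fibre.
\end{enumerate}
\end{theorem}

\noindent In particular, virtual fibring with finitely presented kernel, or with kernel of type $\mathrm F$, is invariant under neither measure equivalence nor quasi-isometry among virtually compact special groups.

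The study of virtual fibring by algebraic methods goes back to Agol \cite{Agol}, who introduced the RFRS condition in order to fibre $3$-manifolds and showed that right-angled Artin groups satisfy it virtually. Kielak \cite{Kielak} proved that an infinite finitely generated RFRS group virtually fibres with finitely generated kernel exactly when its first $\ell^2$-Betti number vanishes. Fisher \cite{Fisher} extended this to type $\FP_n(\F)$ for any field $\F$, using the $\ell^2$-Betti numbers over $\F$. In characteristic $0$, these numbers are proportional for measure equivalent groups, by a theorem of Gaboriau \cite{Gab02}. Chen \cite{Chen} established proportionality in characteristic $p$, and applied it to the virtual algebraic fibring, over all fields, of odd-dimensional hyperbolic manifolds with virtually RFRS fundamental group. A topological fibration requires finiteness over $\Z$, so it is natural to ask whether the same transfer is available integrally. Theorem~\ref{thm:examples} shows that it is not available in the same generality.

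\begin{remark}\leavevmode
\begin{enumerate}
\item Chen observes that integral invariance would follow from a conjecture of Fisher \cite[Remark 1.4]{Chen}. Our examples are therefore incompatible with that conjecture as well.
\item The groups $G_k$ contain $\Z^2$, and the cocycle that we use to relate them is not integrable (Remark~\ref{rem:integrable}). Our results do not decide whether hyperbolic manifolds virtually fibre, nor what happens under integrable measure equivalence.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm:examples} combines two ideas. The first is that measure equivalence and quasi-isometry do not detect the Euler number of a circle bundle. The product of a closed hyperbolic surface with a circle and the unit tangent bundle of that surface have quasi-isometric and measure equivalent fundamental groups \cite{Gersten,DT}, and only the product virtually fibres. The unit tangent bundle does not have virtually special fundamental group, however, because its fibre dies in the rational homology of every finite cover. We use a \emph{relative} Euler number, which does not obstruct specialness. Let $Q=\langle f\rangle\times F$, where $F$ is free on $x,y$, and set $w=[x,y]$. We attach a fixed group $B$ to $Q$ along a subgroup $\langle a,b\rangle\cong\Z^2$, by the rule
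\[
a=f,\qquad b=wf^k.
\]
The integer $k$ can be changed by shearing $Q$ along its centre. The measurable version of this shear is closely related to Gaboriau's theorem that $\langle w\rangle$ is a measure free factor of $F$ \cite{Gab05}.

The second idea is to make $B$ detect the sign of $k$ by means of the prime $p$. We build $B$ so that its homology with coefficients in a character of infinite order on each generator is governed by the polynomial
\[
1+p^2b+ab.
\]
If a homomorphism to $\Z$ takes values of the same sign on $a$ and $b$, then the two extreme coefficients of this polynomial are units. If the signs are opposite, one of them is $p^2$, and the monodromy has an eigenvalue which is not a $p$-adic unit. In a finite index subgroup there are many conjugates of $\langle a,b\rangle$, on which a homomorphism may have different slopes. Since $w$ is a commutator, these slopes always average to $k$. When $k<0$, one of them must be negative.

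The paper is arranged as follows. In Section~\ref{sec:raag}, we cubulate certain semidirect products of right-angled Artin groups and compute part of their twisted homology. In Section~\ref{sec:groups}, we define the groups $G_k$ and fibre them for $k>0$. In Section~\ref{sec:obstruction}, we prove that they do not virtually fibre for $k<0$. In Section~\ref{sec:shear}, we construct the equivalences between them and deduce Theorems~\ref{thm:main} and~\ref{thm:examples}.

\subsection*{Notation}
If $L$ is a flag simplicial complex, possibly infinite, $A_L$ denotes the right-angled Artin group generated by the vertices of $L$, with adjacent vertices commuting. We count the empty set as a simplex. For a simplex $\sigma$, we write $A_\sigma$ for the free abelian subgroup generated by its vertices and $S_\sigma=(\R/\Z)^\sigma$ for the corresponding torus. The Salvetti complex $S_L=\bigcup_\sigma S_\sigma$ has a single vertex $*$ and fundamental group $A_L$. We use the basic facts on CAT(0) cube complexes, their hyperplanes and their convex subcomplexes without further comment.

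If $K$ is a field and $\chi:H\to K^\times$ is a character, we write $H_*(H;\chi)$ for homology with coefficients in the associated one-dimensional representation. We will often use the fact that
\begin{equation*}\tag{$\ast$}\label{eq:centre}
H_*(H;\chi)=0\quad\text{if $\chi$ is non-trivial on the centre of $H$.}
\end{equation*}
Indeed, a central element $h$ acts on homology both trivially and by the scalar $\chi(h)$.

\section{Semidirect products of right-angled Artin groups}\label{sec:raag}

\subsection{Preliminaries}
Throughout this section, $Q$ is a finitely generated right-angled Artin group and $\tX$ is the universal cover of its Salvetti complex. The edges of $\tX$ are oriented and labelled by the standard generators of $Q$. We will only need the cases $Q=\Z^2$ and $Q=\Z\times F$.

\begin{defn}
A \emph{$Q$-complex} is a flag simplicial complex $L$ with a simplicial action of $Q$ which is free on vertices and has finitely many orbits of simplices. We set $G(L):=A_L\rtimes Q$.
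\end{defn}

\noindent As $Q$ is torsion-free, it acts freely on the set of non-empty simplices, hence on the space $L$. The groups $G(L)$ are graph-wreath products in the sense of Kropholler and Martino \cite{KM}.

\subsubsection{A compact cube complex}\label{sec:cube}
A \emph{system of carriers} for a $Q$-complex $L$ assigns to each vertex $v$ a non-empty compact convex subcomplex $C_v\subset\tX$, in such a way that $C_{qv}=qC_v$ for $q\in Q$, and $C_v$ meets $C_{v'}$ whenever $v$ and $v'$ are adjacent. Such systems exist: map the vertices of $L$ equivariantly to vertices of $\tX$, and take the convex hulls of the balls of a fixed large radius about their images.

Fix a system of carriers. Set $C_\sigma:=\bigcap_{v\in\sigma}C_v$, with $C_\emptyset:=\tX$. By the Helly property, each $C_\sigma$ is non-empty and convex, so it is contractible. We define
\[
\hY:=\bigcup_\sigma C_\sigma\times S_\sigma\subset\tX\times S_L,\qquad Y:=\hY/Q,
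\]
where $Q$ acts diagonally. This action is free.

The vertices of $\hY$ are the points $(\xi,*)$, for $\xi$ a vertex of $\tX$. The link of $(\xi,*)$ has one vertex for each edge of $\tX$ at $\xi$, and two vertices $v^+,v^-$ for each $v$ with $\xi\in C_v$. A simplex of the link is given by a simplex $\sigma$ of $L$, a sign for each vertex of $\sigma$, and a cube of $C_\sigma$ containing $\xi$.

\begin{lemma}\label{lem:npc}
The cube complex $Y$ is compact and non-positively curved, and $\pi_1(Y)=G(L)$.
\end{lemma}

\begin{proof}
Compactness holds because $\tX/Q$ is compact, there are finitely many orbits of simplices, and $C_\sigma$ is compact for $\sigma\neq\emptyset$.

Consider a set of pairwise adjacent vertices in the link of $(\xi,*)$. It consists of some edges $e_i$ of $\tX$ and some signed vertices $v_j^\pm$. The $e_i$ span a cube $c$, because $\tX$ is CAT(0), and the $v_j$ span a simplex $\sigma$, because $L$ is flag. Every $e_i$ lies in every $C_{v_j}$, so $c\subset C_\sigma$ by convexity. The link is therefore flag.

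The space $\hY$ is obtained from $\tX$ by attaching the spaces $C_\sigma\times[0,1]^\sigma$ along $C_\sigma\times\partial([0,1]^\sigma)$, in order of the dimension of $\sigma$. The space $S_L$ is obtained in the same way, with every $C_\sigma$ replaced by a point. By the gluing lemma for homotopy equivalences, the equivariant projection $\hY\to S_L$ is a homotopy equivalence. Thus $\pi_1(Y)$ is an extension of $Q$ by $A_L$. The subcomplex $(\tX\times\{*\})/Q$ splits this extension, and the resulting action of $Q$ on $A_L$ is the one induced by its action on $S_L$.
\end{proof}

\subsection{Virtual specialness}

\begin{prop}\label{prop:special}
If $L$ is a $Q$-complex, then $G(L)$ is of type $\mathrm F$ and virtually compact special.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:npc}. For the second, we choose a finite index normal subgroup $Q'\subset Q$ with the following properties.
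\begin{enumerate}
\item If $q\in Q'$ and $C_v$ meets both $C_{v'}$ and $C_{qv'}$, then $q=1$.
\item If two distinct hyperplanes of $\tX$ are dual to edges meeting the same $C_v$, then they lie in different $Q'$-orbits.
\end{enumerate}
Since $Q'$ is to be normal, it suffices to arrange this for $v$ in a finite set of orbit representatives. Each $C_v$ meets finitely many carriers and finitely many edges. So (1) asks that $Q'$ avoid finitely many non-trivial elements, which is possible by residual finiteness. Condition (2) is a finite list of requirements of the form $q_0\notin Q'\Stab(\mathfrak h)$, where $\mathfrak h$ is a hyperplane and $q_0\notin\Stab(\mathfrak h)$. The group $\Stab(\mathfrak h)$ is conjugate to a subgroup generated by standard generators. It is therefore a retract of the residually finite group $Q$, hence separable, and (2) can be arranged too.

Let $\Gamma$ be the finite graph whose vertices are the $Q'$-orbits of hyperplanes of $\tX$ and the $Q'$-orbits of vertices of $L$. Two orbits are joined if they have representatives which are two crossing hyperplanes, or two adjacent vertices of $L$, or a hyperplane $\mathfrak h$ and a vertex $v$ such that $\mathfrak h$ crosses $C_v$. This graph has no loops, by (1) and because crossing hyperplanes have different labels. Every edge of $\hY/Q'$ is oriented and determines a vertex of $\Gamma$, and the edges of a cube determine a clique. We obtain a cubical map from $\hY/Q'$ to the Salvetti complex of the flag completion of $\Gamma$.

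We check that this map is a local isometry at $(\xi,*)$. It is injective on the vertices of the link. For edges of $\tX$, this holds because an edge at $\xi$ is determined by its label and direction; for the vertices $v^\pm$, it follows from (1). As the links are flag, it remains to see that two vertices with adjacent images are adjacent. There are three cases.
\begin{itemize}
\item For two edges of $\tX$, the labels are distinct commuting generators of $Q$, so the edges span a square.
\item For $v^\pm$ and $(v')^\pm$, the vertex $v$ is adjacent to $qv'$ for some $q\in Q'$. Then $C_v$ meets both $C_{v'}$ and $C_{qv'}$, so $q=1$.
\item For $v^\pm$ and an edge $e$ dual to $\mathfrak h$, some $Q'$-translate of $\mathfrak h$ crosses $C_v$. By (2), this translate is $\mathfrak h$. So $C_v$ contains a vertex separated from $\xi$ by $\mathfrak h$. Some combinatorial geodesic from $\xi$ to that vertex starts with $e$, and $e\subset C_v$ by convexity.\qedhere
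\end{itemize}
\end{proof}

\subsection{A computation of twisted homology}
The next argument follows the method by which Davis and Leary computed the $\ell^2$-cohomology of Artin groups \cite{DL}.

\begin{prop}\label{prop:homology}
Let $L$ be a $Q$-complex, let $H\subset G:=G(L)$ be a finite index subgroup, and set $Q_H:=H\cap Q$. Let $K$ be a field and $\chi:H\to K^\times$ a character. Assume the following.
\begin{enumerate}
\item For every $g\in G$ and every vertex $v$ of $L$, $\chi$ is non-trivial on $H\cap g\langle v\rangle g^{-1}$.
\item $\chi$ is non-trivial on the centre of $Q_H$.
\end{enumerate}
Then $H_i(L/Q_H;\chi)$ is a direct summand of $H_{i+1}(H;\chi)$ for all $i\geq0$.
\end{prop}

\begin{proof}
Let $D$ be the geometric realization of the poset of cosets $gA_\sigma$, for $g\in A_L$ and $\sigma$ a simplex of $L$, ordered by inclusion. For a finite flag complex this is the modified Deligne complex, which is contractible by Charney and Davis \cite{CD}. Our $D$ is the increasing union of the complexes attached to the finite full subcomplexes of $L$, so it is contractible as well. The group $G$ acts on $D$, with $A_L$ acting by translations and $Q$ by automorphisms of $A_L$. Hence $H_*(H;\chi)$ is the equivariant homology $H^H_*(D;\chi)$.

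Let $D'\subset D$ be the subcomplex spanned by the cosets with $\sigma\neq\emptyset$. If a simplex of $D'$ has smallest vertex $gA_\sigma$, then its stabilizer in $G$ is $gA_\sigma g^{-1}$, because $Q$ acts freely on non-empty simplices. Its stabilizer in $H$ is thus an abelian group on which $\chi$ is non-trivial. By \eqref{eq:centre} and the spectral sequence of \cite[\S VII.7]{Brown}, we have $H^H_*(D';\chi)=0$. Therefore
\[
H_*(H;\chi)\cong H_*^H(D,D';\chi).
\]

The vertices outside $D'$ are the singletons $\{g\}$. They are pairwise non-adjacent and form one $G$-orbit. The vertex $\{1\}$ has stabilizer $Q$, and its link is the barycentric subdivision of $L$. So the chain complex of $(D,D')$ is induced from the $Q$-equivariant chain complex of $(\Cone L,L)$. Restricting to $H$, taking the summand given by the $H$-orbit of $\{1\}$, and applying Shapiro's lemma, we find that $H_{i+1}^{Q_H}(\Cone L,L;\chi)$ is a direct summand of $H_{i+1}(H;\chi)$. Finally, $H_*^{Q_H}(\Cone L;\chi)=H_*(Q_H;\chi)=0$ by \eqref{eq:centre}, so this summand is
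\[
H_i^{Q_H}(L;\chi)=H_i(L/Q_H;\chi).\qedhere
\]
\end{proof}

\section{The groups \texorpdfstring{$G_k$}{Gk} and their fibrations}\label{sec:groups}

From now on, we fix a prime $p$ and set $m:=p^2$.

\subsection{A periodic flag complex}\label{sec:Lambda}
Let $T=\langle a,b\rangle\cong\Z^2$ act on the plane, with $a$ and $b$ translating by $(1,0)$ and $(0,1)$. Give the plane its standard tiling by unit squares. At each lattice point $z$, attach an oriented loop $\ell_z$. For each square $\square$, with lower left, upper left and upper right corners $z_0,z_1,z_2$, attach a disc $\delta_\square$ along the closed path
\[
\ell_{z_0}\cdot[z_0,z_1]\cdot\ell_{z_1}^{\,m}\cdot[z_1,z_2]\cdot\ell_{z_2}\cdot[z_2,z_1]\cdot[z_1,z_0].
\]
We call the resulting connected $2$-complex $\Lambda$. Collapsing the plane to a point shows that
\begin{equation}\label{eq:H1}
H_1(\Lambda;\Z)\cong\Z[T]/(1+mb+ab)
\end{equation}
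as a $\Z[T]$-module.

For a closed cell $c$ of the tiling, let $\Lambda_c$ be the union of $c$, the loops at the vertices of $c$, and, if $c$ is a square, the disc $\delta_c$. We have $\Lambda_c\cap\Lambda_{c'}=\Lambda_{c\cap c'}$. Choose a $T$-invariant simplicial subdivision of $\Lambda$ and subdivide it barycentrically. Then $\Lambda$ is a $T$-complex and every $\Lambda_c$ is a full subcomplex. We set
\[
B:=G(\Lambda)=A_\Lambda\rtimes T.
\]

\begin{prop}\label{prop:B}
Let $k>0$, and let $\varphi:B\to\Z$ send $b$ to $k$, and send $a$ and all vertices of $\Lambda$ to $1$. Then $\ker\varphi$ is of type $\mathrm F$.
\end{prop}

\begin{proof}
We apply the construction of \S\ref{sec:cube}, taking for $\tX$ the dual tiling of the plane. Write $c^*$ for the closed cell dual to $c$. For a vertex $v$ of $\Lambda$, set $C_v:=c(v)^*$, where $c(v)$ is the smallest cell with $v\in\Lambda_{c(v)}$. Then
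\begin{equation}\label{eq:dual}
c^*\subset C_v\quad\Longleftrightarrow\quad v\in\Lambda_c.
\end{equation}
Adjacent vertices lie in a common $\Lambda_\square$, so the $C_v$ form a system of carriers. Let $Y$ be the resulting complex, with $\pi_1(Y)=B$.

The formula $((u_1,u_2),(t_v)_v)\mapsto u_1+ku_2+\sum_vt_v$ defines a map $Y\to\R/\Z$ inducing $\varphi$. Its lift to the universal cover of $Y$ is affine on cubes, strictly increasing along oriented edges, and takes a discrete set of values on vertices. It is thus a Morse function in the sense of Bestvina and Brady. We claim that all ascending and descending links are contractible. Granting this, the Morse lemma \cite[\S2]{BB} shows that the inclusion of a level set in the universal cover is a homotopy equivalence. The level set is then a contractible polyhedral complex on which $\ker\varphi$ acts freely and cocompactly, as required.

Consider the vertex $(\square^*,*)$. Let $r$ and $t$ be the right and top sides of $\square$, which meet in $z_2$. Let $\rho$ and $\tau$ be the vertices of the link given by the edges $r^*$ and $t^*$. The ascending link is spanned by $\rho$, $\tau$ and the $v^+$. By \eqref{eq:dual} and fullness, it is equal to $\Lambda_\square\cup U$, where
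\[
U:=(\rho*\Lambda_r)\cup(\tau*\Lambda_t)\cup([\rho,\tau]*\Lambda_{z_2})
\]
and $*$ denotes the join. The complex $U$ is the union of the closed stars of $\rho$ and $\tau$, which intersect in the cone $[\rho,\tau]*\Lambda_{z_2}$. So $U$ is contractible, and the ascending link is homotopy equivalent to $\Lambda_\square/(\Lambda_r\cup\Lambda_t)$.

The loop $\ell_{z_0}$ occurs exactly once in the boundary of $\delta_\square$, so we can remove both by an elementary collapse. What remains of $\Lambda_\square$ is the square together with three loops, all based on $r\cup t$. This deformation retracts onto $\Lambda_r\cup\Lambda_t$. The ascending link is therefore contractible. For the descending link, we argue in the same way with the left and bottom sides of $\square$, collapsing $\delta_\square$ from the loop $\ell_{z_2}$.
\end{proof}

\subsection{Amalgamation along a torus}\label{sec:amalgam}
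For the rest of the paper, $F$ is the free group on $x,y$, we write $w:=xyx^{-1}y^{-1}$, and $Q:=\langle f\rangle\times F$ with $f$ of infinite order. For $k\in\Z$, define an embedding
\[
\iota_k:T\to Q,\qquad \iota_k(a)=f,\quad\iota_k(b)=wf^k.
\]
The induced complex $L_k:=Q\times_{T,\iota_k}\Lambda$ is a disjoint union of copies of $\Lambda$, and it is a $Q$-complex.

\begin{defn}
We set $G_k:=G(L_k)$. We let $\varphi:G_k\to\Z$ be the homomorphism which sends $x$ and $y$ to $0$, and sends $f$ and all vertices of $L_k$ to $1$.
\end{defn}

\noindent The group $A_{L_k}$ is a free product of copies of $A_\Lambda$ indexed by $Q/\iota_k(T)$. Hence $G_k$ is generated by $Q$ and $A_\Lambda$, subject only to the relations saying that $\iota_k(T)$ acts on $A_\Lambda$ by conjugation in the given way. In other words,
\begin{equation}\label{eq:amalgam}
G_k=B*_{T}Q,
\end{equation}
where $T$ is embedded in $Q$ by $\iota_k$.

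\begin{cor}\label{cor:fibres}
If $k>0$, the kernel of $\varphi:G_k\to\Z$ is of type $\mathrm F$.
\end{cor}

\begin{proof}
Since $\varphi(T)=\Z$, the kernel acts transitively on the edges of the Bass--Serre tree of \eqref{eq:amalgam}. It is therefore an amalgam of $\ker(\varphi|_B)$ and $F$ over an infinite cyclic group. As $\varphi(a)=1$ and $\varphi(b)=k$, Proposition~\ref{prop:B} applies. All three groups are of type $\mathrm F$, and so is their amalgam.
\end{proof}

\section{An obstruction to virtual fibring}\label{sec:obstruction}

This section is devoted to the following result.

\begin{theorem}\label{thm:nofibre}
Let $k<0$, and let $R$ be a domain of characteristic $0$ in which $p$ is not a unit. If $H\subset G_k$ has finite index and $\psi:H\to\Z$ is surjective, then $\ker\psi$ is not of type $\FP_2(R)$.
\end{theorem}

\subsection{Valuations and finiteness}
The use of valuations to detect the failure of finiteness properties goes back to Bieri and Groves \cite{BG}. We need only an elementary form of it.

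\begin{lemma}\label{lem:vanishing}
Let $H$ be a group and $\psi:H\to\Z$ a surjection whose kernel $N$ is of type $\FP_2(R)$. Let $V\supset R$ be a valuation ring with fraction field $K$. For every character $\chi_0:H\to V^\times$ and every $z\in K^\times\setminus V^\times$, we have
\[
H_2(H;\chi_0z^\psi)=0.
\]
\end{lemma}

\begin{proof}
The homology of $N$ with coefficients in $V(\chi_0)$ is computed by a complex $C_\bullet$ of free $V$-modules with $C_i$ finitely generated for $i\leq2$. For such $i$, the image of $C_i$ in $C_{i-1}$ is finitely generated and torsion-free, hence free. The cycles are then a direct summand of $C_i$, so $H_i(N;V(\chi_0))$ is finitely generated. Its image in $H_i(N;K(\chi_0))$ is a $V$-lattice, stable under $t^{\pm1}$, where $t$ is the generator of $H/N$ with $\psi(t)=1$. The eigenvalues of $t$ and $t^{-1}$ are therefore integral over $V$.

As $V$ is integrally closed and $z$ is not a unit, $z^{-1}$ is not an eigenvalue of $t$. So $zt-1$ is invertible on $H_i(N;K(\chi_0))$ for $i=1,2$. The lemma follows from the Hochschild--Serre spectral sequence for $N\subset H$.
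\end{proof}

\begin{lemma}\label{lem:root}
Let $R$ be as in Theorem~\ref{thm:nofibre}. Let $\alpha,\beta$ be integers such that either $\alpha=0$ or $\beta<0<\alpha$. Then there are a valuation ring $V\supset R$ with fraction field $K$, a unit $u\in V^\times$ which is not a root of unity, and an element $s\in K^\times\setminus V^\times$, satisfying
\begin{equation}\label{eq:root}
1+mu^ks^{\beta}+u^{k+1}s^{\alpha+\beta}=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\beta<0<\alpha$. Let $K$ be an algebraic closure of $\Frac R$. Let $V$ be a valuation ring of $K$ dominating the localization of $R$ at a maximal ideal containing $p$, and set $u:=1+m$. View the left hand side of \eqref{eq:root} as a Laurent polynomial in $s$. Its lowest coefficient is $mu^k$. Its highest coefficient is $1$, $u^{k+1}$ or $1+u^{k+1}$, according as $\alpha+\beta$ is negative, positive or zero. This is congruent to $1$ or $2$ modulo $mV$, and $m=p^2$, so it has smaller valuation than $m$. The product of the roots in $K^\times$ therefore has positive valuation, and some root $s$ is not a unit.

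Now suppose that $\alpha=0$, so that the equation reads $1+u^k(m+u)s^\beta=0$. Let $\varepsilon$ be an indeterminate, and let $K$ be an algebraic closure of $(\Frac R)(\varepsilon)$. Let $V$ be the valuation ring of an extension to $K$ of the $\varepsilon$-adic valuation. Every non-zero element of $K$ which is algebraic over $\Frac R$ is a unit.

If $\beta\neq0$, take $u:=\varepsilon-m$, which is a unit transcendental over $\Q$, and choose $s$ with $s^\beta=-u^{-k}\varepsilon^{-1}$. If $\beta=0$, take $s:=\varepsilon$, and let $u$ be a non-zero root of $1+mu^k+u^{k+1}$. Such a root exists because this Laurent polynomial is not a monomial. It is not a root of unity because $m>2$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:nofibre}}
Fix $H$ and $\psi$ as in the theorem, and set $Q_H:=H\cap Q$. We extend $\psi$ to a function $G_k\to\Q$ by the rule $\psi(g):=\psi(g^n)/n$, for any $n\geq1$ with $g^n\in H$. This function is a homomorphism on every abelian subgroup. Replacing $\psi$ by $-\psi$ if necessary, we assume that $\psi(f)\geq0$.

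\begin{lemma}\label{lem:transfer}
There is an element $q\in Q$ with $\psi(qwq^{-1})\leq0$.
\end{lemma}

\begin{proof}
Let $Q_Hq_1,\dots,Q_Hq_r$ represent the orbits of $\langle w\rangle$ on $Q_H\backslash Q$, and let $n_1,\dots,n_r$ be the sizes of these orbits. The transfer homomorphism $Q\to Q_H^{\mathrm{ab}}$ sends $w$ to the class of $\prod_iq_iw^{n_i}q_i^{-1}$. This class is trivial, since $w$ is a commutator. Applying $\psi$ gives $\sum_in_i\psi(q_iwq_i^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofibre}]
Choose $q$ as in Lemma~\ref{lem:transfer}, and define $j:T\to Q$ by $j(t):=q\iota_k(t)q^{-1}$. Choose an integer $d\geq1$ such that $d\psi\circ j$ takes values in $\Z$, and set
\[
\alpha:=d\psi(j(a))=d\psi(f),\qquad\beta:=d\psi(j(b))=d\psi(qwq^{-1})+k\alpha.
\]
We have $\alpha\geq0$. If $\alpha>0$, then $\beta\leq k\alpha<0$. So Lemma~\ref{lem:root} provides $V$, $K$, $u$ and $s$. Define a character
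\[
\chi:H\to K^\times,\qquad\chi(h):=u^{-\varphi(h)}s^{-d\psi(h)}.
\]
By Lemma~\ref{lem:vanishing}, it is enough to prove that $H_2(H;\chi)\neq0$.

Observe that $\chi(h)\neq1$ whenever $\varphi(h)\neq0$. Indeed, if $\psi(h)\neq0$ then $\chi(h)$ is not a unit, and otherwise $\chi(h)$ is a non-trivial power of $u$. Since $\varphi$ takes the value $1$ on the central element $f$ of $Q$ and on every vertex of $L_k$, both assumptions of Proposition~\ref{prop:homology} hold. We are reduced to showing that $H_1(L_k/Q_H;\chi)\neq0$.

The subgroup $E:=j^{-1}(Q_H)$ has finite index in $T$. The image of $q\Lambda$ in $L_k/Q_H$ is a connected component, isomorphic to $\Lambda/E$, and the local system on it is given by $\chi\circ j$. This character of $E$ is non-trivial on a power of $a$, so $H_2(E;\chi\circ j)=0$ by \eqref{eq:centre}. The five-term exact sequence of the covering $\Lambda\to\Lambda/E$ then gives an injection
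\begin{equation}\label{eq:coinv}
\bigl(H_1(\Lambda;\Z)\otimes_\Z K(\chi\circ j)\bigr)_E\hookrightarrow H_1(\Lambda/E;\chi\circ j).
\end{equation}

Let $\theta:T\to K^\times$ be the character with $\theta(a)=us^\alpha$ and $\theta(b)=u^ks^\beta$. Its restriction to $E$ is $(\chi\circ j)^{-1}$, and \eqref{eq:root} says that
\[
1+m\theta(b)+\theta(ab)=0.
\]
By \eqref{eq:H1}, $\theta$ induces a non-zero map $H_1(\Lambda;\Z)\to K$. Its $K$-linear extension to $H_1(\Lambda;\Z)\otimes_\Z K(\chi\circ j)$ is $E$-invariant. The source of \eqref{eq:coinv} is therefore non-zero, which completes the proof.
\end{proof}

\section{Measure equivalence and quasi-isometry}\label{sec:shear}

\subsection{Shearing along the centre}
Suppose that a group $G$ acts on a set $\Omega$. A \emph{cocycle} with values in a group $G'$ is a map $\gamma:G\times\Omega\to G'$ such that $\gamma(gh,\omega)=\gamma(g,h\omega)\gamma(h,\omega)$. Equivalently, the formula
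\begin{equation}\label{eq:action}
g\cdot(\omega,g'):=(g\omega,\gamma(g,\omega)g')
\end{equation}
defines an action of $G$ on $\Omega\times G'$. Every action which lifts the action on $\Omega$ and commutes with right translation by $G'$ arises in this way.

Let $\pr:G_k\to F$ be the projection which kills $f$ and $A_{L_k}$. Its restriction to $B$ does not depend on $k$. Through $\pr$, every $F$-set becomes a $G_k$-set.

\begin{prop}\label{prop:shear}
Let $\Omega$ be a non-empty $F$-set, and let $c:F\times\Omega\to\Z$ be a cocycle with $c(w,\omega)=1$ for all $\omega$. Let $k,l\in\Z$.
\begin{enumerate}
\item If $c(x,\cdot)$ and $c(y,\cdot)$ are bounded, then $G_k$ and $G_l$ are bi-Lipschitz equivalent.
\item If $\Omega$ is a standard probability space, the action is Borel and preserves the measure, and $c$ is Borel, then $G_k$ and $G_l$ are measure equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
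We define $G_l$-valued cocycles on the two factors of $G_k=B*_TQ$ by
\[
\gamma(g,\omega):=g\quad(g\in B),\qquad
\gamma(f^ng,\omega):=f^{\,n+(l-k)c(g,\omega)}g\quad(n\in\Z,\ g\in F).
\]
The second formula defines a cocycle because $f$ is central in $Q$. It sends $\iota_k(a)=f$ to $\iota_l(a)$, and it sends $\iota_k(b)=wf^k$ to $wf^l=\iota_l(b)$. So the actions \eqref{eq:action} of $B$ and $Q$ on $\Omega\times G_l$ agree on $T$. They extend to an action of $G_k$, and we obtain a cocycle $\gamma:G_k\times\Omega\to G_l$. We have $\pr(\gamma(g,\omega))=\pr(g)$, as this holds on $B$ and on $Q$. In particular, $\gamma(g,\omega)\omega=g\omega$.

Exchanging $k$ and $l$ gives a cocycle $\gamma':G_l\times\Omega\to G_k$. The map $(g,\omega)\mapsto\gamma'(\gamma(g,\omega),\omega)$ is a cocycle, by the last identity. It takes the value $g$ when $g$ lies in $B$ or $Q$, and therefore for all $g$. By symmetry, $\gamma(\cdot,\omega)$ and $\gamma'(\cdot,\omega)$ are inverse bijections for every $\omega$.

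Under the assumption of (1), the function $\gamma(g,\cdot)$ takes finitely many values for each $g$. Indeed, this holds on a generating set, and it passes to products and inverses. The identity
\[
\gamma(gh,\omega)\gamma(h,\omega)^{-1}=\gamma(g,h\omega),
\]
applied with $g$ in a finite generating set, shows that $\gamma(\cdot,\omega)$ is Lipschitz for right-invariant word metrics. The same holds for its inverse.

Under the assumption of (2), each $\gamma(g,\cdot)$ is Borel. Give $\Omega\times G_l$ the product of the probability measure and the counting measure. The action \eqref{eq:action} of $G_k$ and the action of $G_l$ by right translation commute and preserve this measure. The set $\Omega\times\{1\}$ has measure $1$ and is a fundamental domain for $G_l$. It is also a fundamental domain for $G_k$, because for each $(\omega,g')$ there is a unique $g\in G_k$ with $\gamma(g,\omega)g'=1$.
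\end{proof}

\subsection{Flows on Schreier graphs}
It remains to find the cocycles $c$. The Schreier graph of an $F$-set $\Omega$ has oriented edges from $\omega$ to $x\omega$ and from $\omega$ to $y\omega$. A \emph{flow} assigns integers $J_x(\omega)$ and $J_y(\omega)$ to these edges. Its \emph{divergence} at $\omega$ is
\[
J_x(\omega)-J_x(x^{-1}\omega)+J_y(\omega)-J_y(y^{-1}\omega).
\]
An infinite embedded ray carries a unit flow, which has divergence $1$ at the initial vertex and $0$ elsewhere.

\begin{lemma}\label{lem:flow}
Let $J$ be a flow with divergence $1$ everywhere. Then the cocycle $c:F\times\Omega\to\Z$ determined by
\[
c(x,\omega):=J_y(y^{-1}\omega),\qquad c(y,\omega):=-J_x(x^{-1}\omega)
\]
satisfies $c(w,\cdot)=1$.
\end{lemma}

\begin{proof}
The cocycle exists and is unique because $F$ is free. Since $w\cdot yx=xy$, we have
\[
c(w,yx\omega)=c(xy,\omega)-c(yx,\omega)=c(x,y\omega)+c(y,\omega)-c(y,x\omega)-c(x,\omega).
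\]
The right hand side is the divergence of $J$ at $\omega$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For the left translation action of $F$ on itself, there is a bounded flow with divergence $1$ everywhere.
\end{lemma}

\begin{proof}
The Schreier graph is a $4$-regular tree. Choose a root, and at each vertex designate two different children as the first and the second. From each vertex, draw the ray which moves to its first child and afterwards always moves to the second child. These rays are edge-disjoint: the initial vertex of a ray is recovered from any of its edges by going back to the most recent edge, possibly that edge itself, which enters a first child. The sum of their unit flows has the required properties.
\end{proof}

\begin{lemma}\label{lem:measurable}
There is a measure-preserving Borel action of $F$ on a standard probability space which admits a Borel flow with divergence $1$ everywhere.
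\end{lemma}

\begin{proof}
Let $\Z_2$ be the $2$-adic integers, and let $\Omega:=(\Z_2\setminus\Z)^2$, with Haar measure. Let $x$ and $y$ act by adding $(1,0)$ and $(0,1)$. The Schreier graph of every orbit is a square grid.

For $s\in\Z_2$, write $s_n$ for the element obtained by setting the first $n$ binary digits of $s$ to zero. Thus $s_0=s$, $s_n\in2^n\Z_2$, and $s_n-s_{n+1}\in\{0,2^n\}$. From each point $(s,t)\in\Omega$ we draw a path in stages $n=0,1,2,\dots$. At stage $n$, it runs horizontally from $(s_n,t_n)$ to $(s_{n+1},t_n)$ and then vertically to $(s_{n+1},t_{n+1})$. This path only moves left and down. It is infinite, since $s$ has infinitely many non-zero digits. So it is an embedded ray.

We claim that each edge lies on only finitely many of these rays. An edge used at stage $n$ has a constant coordinate which is divisible by $2^n$. Coordinates of points of $\Omega$ are non-zero, so this bounds $n$ in terms of the edge. Moreover, during stage $n$ each coordinate of a ray differs from its initial value by an integer of absolute value at most $2^{n+1}$. This leaves finitely many possible initial points, and proves the claim.

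The sum of the unit flows on all the rays is therefore well defined. It is Borel and has divergence $1$ everywhere.
\end{proof}

\begin{remark}\label{rem:integrable}
A cocycle $c$ as in Proposition~\ref{prop:shear}(2) is never integrable. Otherwise, $g\mapsto\int_\Omega c(g,\omega)\,d\omega$ would be a homomorphism $F\to\R$ taking the value $1$ on a commutator. This is why the two parts of that proposition require different $F$-sets.
\end{remark}

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We take the groups $G_k$ of \S\ref{sec:amalgam}. They are of type $\mathrm F$ and virtually compact special by Proposition~\ref{prop:special}. Part (1) follows from Proposition~\ref{prop:shear}, applied to the cocycles given by Lemmas~\ref{lem:flow}, \ref{lem:bounded} and~\ref{lem:measurable}. Part (2) is Corollary~\ref{cor:fibres}, and part (3) is Theorem~\ref{thm:nofibre}.
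\end{proof}

For the positive half of Theorem~\ref{thm:main}, we quote two results. A compact special group $G$ is of type $\mathrm F$, embeds in a right-angled Artin group, and is virtually RFRS. For a field $\F$, it has $\ell^2$-Betti numbers $b_i^{(2)}(G;\F)$, which depend only on the characteristic of $\F$; see \cite[\S1]{Chen}.
\begin{itemize}
\item The group $G$ virtually $\FP_n(\F)$-fibres if and only if $b_i^{(2)}(G;\F)=0$ for all $i\leq n$ \cite[Theorem B]{Fisher}.
\item If $G$ and $G'$ are measure equivalent compact special groups, there is a constant $\lambda>0$ with $b_i^{(2)}(G;\F)=\lambda\, b_i^{(2)}(G';\F)$ for all $i$ \cite[Theorem 1.2]{Chen}.
\end{itemize}

\begin{cor}\label{cor:dichotomy}
Let $R$ be an integral domain and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item If $G$ and $G'$ are measure equivalent virtually compact special groups and $G$ virtually $\FP_n(R)$-fibres, then so does $G'$.
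\item Either $n=1$ or $R$ contains a field.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that (2) fails. Then $n\geq2$, the domain $R$ has characteristic $0$, and some prime $p$ is not a unit in $R$. The groups $G_1$ and $G_{-1}$ attached to $p$ by Theorem~\ref{thm:examples} show that (1) fails.

Suppose that (2) holds. Measure equivalence and virtual fibring are unaffected by passage to finite index subgroups, so we may assume that $G$ and $G'$ are compact special. Type $\FP_1(R)$ is finite generation, whatever the domain $R$, so for $n=1$ we may replace $R$ by $\Q$. Thus $R$ contains a field $\F$. If $G$ virtually $\FP_n(R)$-fibres, then it virtually $\FP_n(\Frac R)$-fibres. The two results above give $b_i^{(2)}(G';\F)=0$ for $i\leq n$, and then show that $G'$ virtually $\FP_n(\F)$-fibres. Extending scalars from $\F$ to $R$ completes the proof.
\end{proof}

\end{document}
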